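\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shA}{\mathscr{A}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Kernel}{\operatorname{Ker}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\red}{{\operatorname{red}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}
\newcommand{\quadand}{\quad\text{and}\quad}

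\title[Plane cubics and unusual torsion]{Plane cubics, Frobenius, and unusual torsion in Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fanelli and Schr\"oer used exceptional Enriques surfaces to find integral Fano threefolds in characteristic two whose group scheme $\Pic^\tau$ is $\ZZ/2\ZZ$ or $\alpha_2$. We give a short proof of their theorem. Our threefolds have normalization $\PP^3$ and are defined by a single differential equation, built from a smooth plane cubic. The torsion is the kernel of Verschiebung on the cubic. The same formula yields Fano threefolds with unusual torsion in every positive characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A smooth Fano variety $Y$ in characteristic zero carries no non-trivial numerically trivial invertible sheaves, so the group scheme $\Pic^\tau_{Y/k}$ is zero. In characteristic $p>0$ this may fail. Reid \cite{Reid} described non-normal del Pezzo surfaces with $h^1(\O_Y)\neq 0$, and normal or even regular examples over imperfect fields are due to Schr\"oer \cite{Schroeer} and Maddock \cite{Maddock}. Smooth Fano threefolds have $h^1(\O_Y)=0$ by work of Shepherd-Barron \cite{SB}, but Waldron and Witaszek \cite{WW} recently found a smooth Fano fourfold with $h^1(\O_Y)=1$.

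Fanelli and Schr\"oer \cite{FS} introduced the \emph{maximal finite unipotent quotient} $\Upsilon_{Y/k}$ of $\Pic^\tau_{Y/k}$, and speak of \emph{unusual torsion} when it is non-zero. They showed that reduced del Pezzo surfaces have none, and their main theorem \cite[Theorem 7.3]{FS} asserts that it occurs on integral Fano threefolds. Here, as in that theorem, a \emph{Fano threefold} is a proper threefold with $h^0(\O_Y)=1$ whose dualizing sheaf is invertible and anti-ample; it is not required to be Cohen--Macaulay. The goal of this paper is a simple proof of their result:

\begin{maintheorem}
{\rm (see Thm.\ \ref{main})}
Over each field of characteristic two there is an integral Fano threefold $Y$ with
$$
\Upsilon_{Y/k}=\Pic^\tau_{Y/k}=\ZZ/2\ZZ\quadand h^1(\O_Y)=h^2(\O_Y)=0,
$$
and another one with
$$
\Upsilon_{Y/k}=\Pic^\tau_{Y/k}=\alpha_2\quadand h^1(\O_Y)=h^2(\O_Y)=1.
$$
Both satisfy Serre's Condition $(S_2)$, and have $\chi(\O_Y)=1$ and $\Num(Y)=\ZZ K_Y$.
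\end{maintheorem}

The original proof starts from the exceptional Enriques surfaces of Ekedahl and Shepherd-Barron, whose existence rests on equations of Salomonsson. One contracts nine curves, shows that the normalized K3-like covering is a del Pezzo surface, forms a cone over it, and glues the cone along the covering map.

We replace all of this by one formula. Take a smooth plane cubic $C$ with equation $f(x,y,z)=0$, and let $Y$ be the homogeneous spectrum of the ring
$$
B=\Bigl\{\,g\in k[x,y,z,w]\;\Bigm|\; f\frac{\partial g}{\partial w}\equiv
x\Bigl(\frac{\partial f}{\partial z}\frac{\partial g}{\partial y}-\frac{\partial f}{\partial y}\frac{\partial g}{\partial z}\Bigr) \bmod w\Bigr\}.
$$
Two things have to be checked. First, integration by parts shows that $B$ is its own dualizing module, up to a shift by two. This makes $Y$ a Fano threefold. Second, the differential equation forces the restriction of a function to $C$ to be a square, and the remaining condition takes values in the sheaf $\O_{\PP^2}(-1)$, which has no cohomology. So $\Pic^\tau_{Y/k}$ is the kernel of Frobenius pullback on the Picard scheme of the cubic. This kernel is $\ZZ/2\ZZ$ for ordinary $C$, and $\alpha_2$ for supersingular $C$.

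Like the threefolds worked out in \cite{FS}, ours are non-normal and fail to be Cohen--Macaulay at exactly one point. Their degree is eight rather than four. The construction in \cite{FS} is tied to $p=2$, whereas ours is not:

\begin{maintheorem}
{\rm (see Thm.\ \ref{odd})}
Over each field of characteristic $p\geq 3$ there is an integral Fano threefold for which $\Upsilon_{Y/k}=\Pic^\tau_{Y/k}$ has order $p^{(p-1)(p-2)/2}$.
\end{maintheorem}

Several ingredients are borrowed. The plan of importing torsion from the non-normal locus comes from \cite{FS}. Gluing along a doubled divisor by means of a derivation is Reid's method for del Pezzo surfaces \cite[\S\S3--4]{Reid}, where the resulting pathologies are credited to Mori and Goto. The trace form that we use for duality is the Cartier operator in coordinates, compare \cite[Section 1.3]{BK}. Picard groups of pinched schemes are treated by Ferrand \cite{Ferrand} and Brion \cite{Brion}, and the use of logarithmic derivatives goes back to Samuel \cite{Samuel}. The fourfold in \cite{WW} also arises from an explicit derivation, in that case as the quotient by a foliation. Our contribution is the particular equation, together with the two computations. No result from \cite{FS} is used.

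In Section \ref{Subring} we define the threefolds and determine their dualizing sheaves, and in Section \ref{Picard} their Picard schemes. The two theorems are deduced in Section \ref{Fano}. Section \ref{Obstructions} is independent of the rest. It gives a direct proof, without Bockstein operators, for the other theorem announced in the introduction of \cite{FS}, a vanishing criterion for $\Upsilon^0_{Y/k}$.

\section{The subring and its dualizing module}
\label{Subring}

Fix a ground field $k$ of characteristic $p>0$, and consider the polynomial rings
$$
A=k[x,y,z]\quadand R=A[w].
$$
Set $X=\Proj(R)=\PP^3$, and let $H=\Proj(A)$ be the plane $w=0$. We expand each $g\in R$ as $g=g_0+g_1w+\ldots$ with $g_i\in A$. Choose a form $f\in A$ of degree $n\geq 3$ that defines a smooth curve $C\subset H$, and write $f_x,f_y,f_z$ for its partial derivatives. The derivation
$$
D=x(f_z\partial_y-f_y\partial_z)\colon A\lra A
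$$
is homogeneous of degree $n-1$, and annihilates both $x$ and $f$. Put
$$
B=\{g\in R\mid fg_1=Dg_0\}\quadand Y=\Proj(B).
$$
Being the kernel of the homogeneous derivation $g\mapsto fg_1-Dg_0$ from $R$ to $A=R/(w)$, the set $B$ is a graded subring. It contains the ideal $w^2R$, the ring $S=k[x^p,y^p,z^p,w^p]$, and the elements
\begin{equation}
\label{elements}
fa+wDa,\qquad a\in A.
\end{equation}

The inclusions $S\subset B\subset R$ are finite. Hence $Y$ is an integral projective threefold, and the relative Frobenius of $X$ factors into finite universal homeomorphisms
$$
X\stackrel{\nu}{\lra} Y\stackrel{\pi}{\lra}\Proj(S)\simeq\PP^3.
$$
The map $\nu$ is an isomorphism outside $H$, so it is the normalization. We identify the underlying spaces and regard $\O_Y$ as a subsheaf of $\O_X$; in particular $h^0(\O_Y)=1$. Our derivation is $S$-linear, so its kernel commutes with inverting $x^p,y^p,z^p$ or $w^p$. Thus $\O_Y$ consists of the local sections $g$ of $\O_X$ with $fg_1=Dg_0$. Here $g_0$ and $g_1$ are local sections of $\O_H$ and $\O_H(-1)$, respectively.

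The following self-duality is the key point:

\begin{proposition}
\label{duality}
The graded $B$-module $\Hom_S(B,S(-4p))$ is isomorphic to $B(-2)$.
\end{proposition}

\proof
The monomials with all exponents $<p$ form a basis of $A$ over $A'=k[x^p,y^p,z^p]$, and likewise of $R$ over $S$. Let $t\colon A\ra A'$ and $T\colon R\ra S$ be the coordinate functions for the basis vectors $(xyz)^{p-1}$ and $(xyzw)^{p-1}$, and extend them linearly to the fields of fractions. Evaluating on monomials, one sees:
\begin{enumerate}
\item The pairings $t(ab)$ on $A$ and $T(gh)$ on $R$ are perfect.
\item The map $t$ vanishes on all partial derivatives of rational functions.
\item For $g\in R$ we have $T(w^{-2}g)\in w^{-p}t(g_1)+S$. So $T(w^{-2}g)$ lies in $S$ if and only if $t(g_1)=0$.
\end{enumerate}
By (1) and the inclusion $w^2R\subset B$, the pairing identifies $\Hom_S(B,S)$ with
$$
B^*=\{u\in\Frac(R)\mid T(uB)\subset S\},
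$$
and this module is contained in $w^{-2}R$. We claim that $B^*=w^{-2}B$.

Consider the derivation $\theta=f^{-1}D$ of $\Frac(A)$. Since $\partial_y(f_z/f)=\partial_z(f_y/f)$, it can be written as
$$
\theta(a)=\partial_y(axf_z/f)-\partial_z(axf_y/f),
$$
whence $t\circ\theta=0$ by (2). Let $g\in R$ and $h\in B$. Then $h_1=\theta(h_0)$, and therefore
$$
(gh)_1=g_0\theta(h_0)+g_1h_0=\theta(g_0h_0)+(g_1-\theta(g_0))h_0.
$$
According to (3), we have $w^{-2}g\in B^*$ if and only if
$$
t\bigl((g_1-\theta(g_0))h_0\bigr)=0\quad\text{for all $h\in B$.}
$$
This holds for $g\in B$. Conversely, if it holds, we let $h$ run through the elements \eqref{elements} and get $t((fg_1-Dg_0)a)=0$ for all $a\in A$. Now (1) gives $g\in B$, which proves the claim.

So the $B$-module $\Hom_S(B,S)$ is freely generated by $h\mapsto T(w^{-2}h)$. This map lowers degrees by $2+4(p-1)=4p-2$, hence has degree two as an element of $\Hom_S(B,S(-4p))$.
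\qed

\begin{corollary}
\label{dualizing}
Suppose that $Y$ is covered by basic open sets $D_+(b)$ such that each $B[1/b]$ contains a homogeneous unit of degree two. Then $\omega_Y$ is invertible and anti-ample, with $\nu^*(\omega_Y)=\O_X(-2)$, and $Y$ satisfies $(S_2)$. The assumption always holds for $p=2$.
\end{corollary}

\proof
The generators of $S$ have degree $p$, so the dualizing sheaf $\omega$ of $\Proj(S)$ comes from the graded module $S(-4p)$. Duality for the finite morphism $\pi$ gives $\pi_*(\omega_Y)=\underline{\Hom}(\pi_*\O_Y,\omega)$, see \cite[Chapter III, Exercise 7.2]{Hartshorne}. We now localize Proposition \ref{duality} at each of $x^p,y^p,z^p,w^p$ and take the parts of degree zero. This shows that $\omega_Y$ is the sheaf attached to $B(-2)$.

The inverse of a unit of degree two is a local basis for this sheaf, and also for $\O_X(-2)$. Hence $\omega_Y$ is invertible with pullback $\O_X(-2)$. It is anti-ample because $\nu$ is finite and surjective. As the dual of a coherent sheaf on $\PP^3$, the sheaf $\pi_*(\omega_Y)$ satisfies $(S_2)$. The same then holds for $\omega_Y$, which is locally isomorphic to $\O_Y$. Finally, for $p=2$ we may take $b=x^2,y^2,z^2,w^2$.
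\qed

\section{Picard scheme and Frobenius}
\label{Picard}

The notation remains as above. Write $F\colon C\ra C'=C^{(p)}$ for the relative Frobenius of our plane curve. It is a universal homeomorphism, and since $C$ is smooth it identifies $\O_{C'}$ with the kernel of $d\colon\O_C\ra\Omega^1_C$. We shall see that $Y$ differs from $X$ in the same way as $C'$ differs from $C$, up to a sheaf without cohomology.

\begin{lemma}
\label{sequences}
Restriction to $C$ gives short exact sequences of abelian sheaves
\begin{gather*}
0\lra\O_H(-1)\lra\O_X/\O_Y\lra\O_C/\O_{C'}\lra 0,\\
0\lra\O_H(-1)\lra\O_X^\times/\O_Y^\times\lra\O_C^\times/\O_{C'}^\times\lra 1.
\end{gather*}
The same holds after base-change to any $k$-algebra $\Lambda$, naturally in $\Lambda$.
\end{lemma}

\proof
Since $Df=0$, we get an induced derivation $D\colon\O_C\ra\O_C(n-1)$. It is non-zero: otherwise $D(y/x)=f_z$ and $D(z/x)=-f_y$ vanish on $C$, and by Euler's identity so does $f_x$, which contradicts smoothness. Thus it factors as $d$ followed by an injection of invertible sheaves $\Omega^1_C\ra\O_C(n-1)$, and its kernel is $\O_{C'}$.

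Let $\shA\subset\O_X$ be the preimage of $\O_{C'}\subset\O_C$, so that $\O_X/\shA=\O_C/\O_{C'}$. By the preceding paragraph, a local section $g$ belongs to $\shA$ if and only if $f$ divides $Dg_0$. Hence $\O_Y\subset\shA$, and
$$
\delta\colon\shA\lra\O_H(-1),\qquad \delta(g)=g_1-f^{-1}Dg_0
$$
is a well-defined derivation with kernel $\O_Y$. It is surjective, because $\delta(aw)=a$ for each local section $a$ of $\O_H(-1)$. This gives the first sequence. All these statements survive the flat base-change $k\ra\Lambda$, and we now work over $\Lambda$.

The subrings $\O_Y,\shA\subset\O_X$ and $\O_{C'}\subset\O_C$ contain all $p$-th powers. So a section of one of them is a unit as soon as it is invertible in the ambient ring. Units lift locally from $C$ to $X$, and we infer $\O_X^\times/\shA^\times=\O_C^\times/\O_{C'}^\times$. The logarithmic derivative $g\mapsto\delta(g)/g_0$ is a homomorphism $\shA^\times\ra\O_H(-1)$ with kernel $\O_Y^\times$. It is surjective, because $1+aw$ is a unit near $H$ and maps to $a$. This gives the second sequence.
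\qed

\medskip
Let $J$ be the Jacobian of $C$, which has dimension $\gamma=(n-1)(n-2)/2$. Its Frobenius kernel $J[F]$ is a local group scheme of order $p^\gamma$.

\begin{theorem}
\label{picard}
The group scheme $\Pic^\tau_{Y/k}$ is isomorphic to the Cartier dual of $J[F]$. In particular, it is finite and unipotent of order $p^\gamma$, and coincides with $\Upsilon_{Y/k}$. Moreover, we have $H^3(Y,\O_Y)=0$ and an exact sequence
$$
0\lra H^1(Y,\O_Y)\lra H^1(C',\O_{C'})\stackrel{F^*}{\lra}H^1(C,\O_C)\lra H^2(Y,\O_Y)\lra 0,
$$
so that $\chi(\O_Y)=1$.
\end{theorem}

\proof
Let $\Lambda$ be a $k$-algebra. On each of $X_\Lambda,Y_\Lambda,C_\Lambda,C'_\Lambda$ the group of global units is $\Lambda^\times$, and $\O_H(-1)$ has no cohomology on $H_\Lambda$. Long exact sequences and Lemma \ref{sequences} thus give natural identifications
\begin{align*}
\Kernel(\Pic(Y_\Lambda)\ra\Pic(X_\Lambda))
&=H^0(X_\Lambda,\O_X^\times/\O_Y^\times)\\
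&=H^0(C_\Lambda,\O_C^\times/\O_{C'}^\times)
=\Kernel(\Pic(C'_\Lambda)\ra\Pic(C_\Lambda)).
\end{align*}
Sheafification is exact, so the homomorphisms
$$
\nu^*\colon\Pic_{Y/k}\lra\Pic_{X/k}\quadand F^*\colon\Pic_{C'/k}\lra\Pic_{C/k}
$$
have the same kernel $G$.

The map $F^*$ multiplies degrees by $p$, hence $G$ lies in $\Pic^0_{C'/k}$. There $F^*$ is the Verschiebung, that is, the isogeny dual to the Frobenius $J\ra J^{(p)}$. Dual isogenies have Cartier dual kernels \cite[\S15, Theorem 1]{MumfordAV}, so $G$ is the Cartier dual of the local group scheme $J[F]$, and therefore unipotent. Since $G$ is finite, it is contained in $\Pic^\tau_{Y/k}$. The reverse inclusion holds because $\nu^*$ sends $\Pic^\tau_{Y/k}$ to $\Pic^\tau_{X/k}=0$.

In the same way, the vanishing of the higher cohomology of $\O_X$ and the first sequence of the lemma yield
$$
H^{i+1}(Y,\O_Y)=H^i(X,\O_X/\O_Y)=H^i(C,\O_C/\O_{C'}),\qquad i\geq 0.
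$$
The remaining assertions now follow from the long exact sequence for the inclusion $\O_{C'}\subset\O_C$.
\qed

\section{Fano threefolds from plane curves}
\label{Fano}

It remains to choose the curve. Suppose first that $p=2$, and consider the cubic forms
\begin{equation}
\label{cubics}
y^3+xz^2+xyz+x^3\quadand y^3+xz^2+x^2z.
\end{equation}
Their gradients are $(z^2+yz+x^2,\,y^2+xz,\,xy)$ and $(z^2,y^2,x^2)$, which have no zeros on $\PP^2$. So both define smooth curves.

\begin{theorem}
\label{main}
Suppose that $p=2$, and let $f$ be one of the forms \eqref{cubics}. Then $Y$ is an integral Fano threefold satisfying $(S_2)$, with $(-K_Y)^3=8$, $\chi(\O_Y)=1$ and $\Num(Y)=\ZZ K_Y$. Furthermore,
$$
\Upsilon_{Y/k}=\Pic^\tau_{Y/k}=
\begin{cases}
\ZZ/2\ZZ & \text{for the first form;}\\
\alpha_2 & \text{for the second form.}
\end{cases}
$$
The numbers $h^1(\O_Y)=h^2(\O_Y)$ are zero for the first form, and one for the second.
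\end{theorem}

\proof
By Corollary \ref{dualizing}, the scheme $Y$ is a Fano threefold satisfying $(S_2)$, of degree $2^3=8$. By Theorem \ref{picard} we have $\chi(\O_Y)=1$, and $\Upsilon_{Y/k}=\Pic^\tau_{Y/k}$ is unipotent of order two. It is thus $\ZZ/2\ZZ$ or $\alpha_2$, according to whether its Lie algebra $H^1(Y,\O_Y)$ vanishes or not.

For a smooth plane cubic, Frobenius on the one-dimensional space $H^1(C,\O_C)$ is zero if and only if $(xyz)^{p-1}$ does not occur in $f^{p-1}$, see \cite[Chapter IV, Proposition 4.21]{Hartshorne}. So the map $F^*$ in Theorem \ref{picard} is bijective for the first form and zero for the second. This gives $h^1(\O_Y)$ and $h^2(\O_Y)$, and with it the group scheme.

Finally, $\nu^*$ embeds $\Num(Y)$ into $\Num(X)=\ZZ$. If $\O_X(m)$ comes from $Y$, then $\O_C(m)$ comes from $C'$, because $C\ra Y$ factors over $F$ by Lemma \ref{sequences}. Its degree $3m$ is then even. Hence $K_Y$, which corresponds to $m=-2$, is a generator.
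\qed

\medskip
This completes the proof of the theorem of Fanelli and Schr\"oer. For comparison with \cite[Proposition 7.4]{FS}, let us locate the failure of the Cohen--Macaulay property. Both cubics meet the line $x=0$ only in the point $e=(0:0:1:0)$.

\begin{proposition}
The threefolds in Theorem \ref{main} are Cohen--Macaulay precisely on the complement of $e$.
\end{proposition}

\proof
The derivation $g\mapsto fg_1-Dg_0$ gives an exact sequence of $\O_Y$-modules
$$
0\lra\O_Y\lra\O_X\lra\O_H(2)\lra\shN\lra 0,\qquad \shN=\O_C(2)/D(\O_C).
$$
The schemes $X$ and $H$ are smooth, so the local cohomology at a closed point $c$ satisfies $H^2_c(\O_Y)=H^0_c(\shN)$. As $(S_2)$ holds, $Y$ is Cohen--Macaulay at $c$ if and only if this group vanishes.

The injection $\Omega^1_C\ra\O_C(2)$ defined by $D$ is bijective where $x\neq0$, because $f_y$ and $f_z$ have no common zero on that part of $C$. So outside $e$ we have $\shN=\Omega^1_C/d\O_C$, which the Cartier operator identifies with the torsion-free sheaf $\Omega^1_{C'}$. Comparing degrees, we get $\O_C(2)=\Omega^1_C(6e)$. If $s\in\O_{C,e}$ is a uniformizer, then the class of $s^{-2}ds$ in $\shN_e$ is non-zero and annihilated by $s^2$. Thus $H^0_e(\shN)\neq 0$.
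\qed

\medskip
So far, the assumption $p=2$ served mainly to provide units of degree two. In odd characteristics they can be obtained from a suitable equation:

\begin{theorem}
\label{odd}
Suppose that $p\geq 3$, and set $f=y^p+xz^{p-1}+x^{p-1}y$. Then $Y$ is an integral Fano threefold satisfying $(S_2)$, and $\Upsilon_{Y/k}=\Pic^\tau_{Y/k}$ has order $p^{(p-1)(p-2)/2}$.
\end{theorem}

\proof
The derivatives $f_y=x^{p-1}$ and $f_x=z^{p-1}-x^{p-2}y$ vanish simultaneously only for $x=z=0$, where $f\neq 0$. So $C$ is smooth. Write $f=y^p+xh$ with $h=z^{p-1}+x^{p-2}y$. Since $D$ annihilates $f$, $y^p$ and $x$, it also annihilates $h$. Hence $B$ contains the forms
$$
x,\qquad w^2,\qquad h,\qquad fy+wDy.
$$
They have no common zero on $X$, and their degrees $1,2,p-1,p+1$ are prime to $p$. Near each point of $Y$, one of them is invertible, and so is one of $x^p,y^p,z^p,w^p$. A suitable product of powers of these two is a unit of degree two. Now Corollary \ref{dualizing} and Theorem \ref{picard} apply.
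\qed

\medskip
We do not know whether unusual torsion occurs on an integral Fano threefold that is Cohen--Macaulay.

\section{Obstructions and the Hasse--Witt rank}
\label{Obstructions}

In this section $Y$ denotes an arbitrary proper $k$-scheme. Frobenius on $H^2(Y,\O_Y)$ is said to have \emph{maximal Hasse--Witt rank} if its linearization $H^2(Y^{(p)},\O_{Y^{(p)}})\ra H^2(Y,\O_Y)$ is bijective. The criterion below is \cite[Theorem 2.2]{FS}, where it is deduced from Mumford's description of $\Pic^0_\red$ by Bockstein operators \cite[Lecture 27]{MumfordLC}. We use instead the functoriality of the classical obstruction to extending invertible sheaves.

Recall that the $p$-power map on $\Lie(\Pic_{Y/k})=H^1(Y,\O_Y)$ is Frobenius. Indeed, to compute the $p$-power of a tangent vector, one multiplies $p$ copies of it over $k[\epsilon_1,\ldots,\epsilon_p]/(\epsilon_i^2)$, descends to the ring spanned by the elementary symmetric functions $\sigma_i$, and sets $\sigma_1=\ldots=\sigma_{p-1}=0$, compare \cite[Chapter II, \S7]{DG}. For a cocycle $a$, the product $\prod(1+\epsilon_ia)=\sum\sigma_ia^i$ then becomes $1+\sigma_pa^p$.

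\begin{theorem}
If Frobenius on $H^2(Y,\O_Y)$ has maximal Hasse--Witt rank, then all finite unipotent quotients of $\Pic^\tau_{Y/k}$ are \'etale. In other words, $\Upsilon^0_{Y/k}=0$.
\end{theorem}

\proof
A finite unipotent quotient remains one after field extensions, so we may assume that $k$ is algebraically closed. Set $P=\Pic^0_{Y/k}$. The local group scheme $L=P/P_\red$ decomposes as $M\times U$, with $M$ multiplicative and $U$ unipotent \cite[Chapter IV, \S3, Theorem 1.1]{DG}. The identity component of any finite quotient of $\Pic^\tau_{Y/k}$ is a quotient of $L$, so it suffices to show $U=0$.

For $q=p^r$, let $\Phi_r\colon Y\ra Y^{(q)}$ be the iterated relative Frobenius. The pullback $\Phi_r^*\colon P^{(q)}\ra P$ induces a homomorphism $L^{(q)}\ra L$, which restricts to some $v_r\colon U^{(q)}\ra U$. The map $\Lie(P)\ra\Lie(U)$ is surjective, so the tangent map of $v_r$ is the linearization of the $r$-fold $p$-power map on $\Lie(U)$. Since $U$ is unipotent, this vanishes for some $r=s$. Then $v_s$ pulls the maximal ideal back into the square of the maximal ideal. Now $v_{ms}$ is a composition of $m$ Frobenius twists of $v_s$, and the maximal ideals are nilpotent. We may therefore fix an $r$ with $v_r=0$.

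Let $\Lambda'\ra\Lambda$ be a surjection of finite local $k$-algebras with one-dimensional kernel, and let $u\in U^{(q)}(\Lambda)$. The projection $P^{(q)}\ra L^{(q)}$ is smooth and surjective, so $u$ is the image of some invertible sheaf $\shL$ on $Y^{(q)}_\Lambda$. The obstruction to extending $\shL$ over $\Lambda'$ lies in $H^2(Y^{(q)},\O_{Y^{(q)}})$, and its image in $H^2(Y,\O_Y)$ is the obstruction for $\Phi_r^*(\shL)$. The latter vanishes: since $v_r(u)=0$, the class of $\Phi_r^*(\shL)$ lies in the smooth group scheme $P_\red$. By assumption $\Phi_r^*$ is injective on $H^2$, so $\shL$ extends. Projecting an extension to $U^{(q)}$, we obtain a lift of $u$. Hence the local group scheme $U^{(q)}$ is smooth, and thus $U=0$.
\qed

\end{document}
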